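\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{\underline{Theorem}}[section]
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{definition}{\underline{Definition}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\Ab}{{\bar A}}
\newcommand{\Pb}{{\bar\Pi}}

\title{One Random Beam over an Isotropic Floor Is Optimal for Opportunistic Energy Harvesting at Every Transmit Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
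A multi-antenna transmitter without channel knowledge can use random beams to make the received power fluctuate, so that a time-switching receiver harvests energy from the peaks and decodes information the rest of the time. Ju and Zhang showed that, among schemes with equal-power Gaussian beams in Rayleigh fading, a single beam has the best rate pre-log as the transmit power tends to infinity. In this paper, we optimize over all random beam designs at every finite transmit power. For any harvested power target and any prescribed distribution of the instantaneous transmit power, we prove that every optimal design superimposes at most one beam on a strictly positive isotropic floor. In particular, a bare single beam is never optimal. The result covers constant channels, Rayleigh fading, and all isotropic fading whose log-power has a positive, strictly log-concave density; an example shows that it fails for general isotropic fading. At constant transmit power, we show that the floor decreases with the target, identify the unique optimal floor distribution for the constant channel, and find the exact asymptotic loss of a bare beam in Rayleigh fading. Finally, we prove that the rate-energy curves of any two equal-power Gaussian schemes cross exactly once, at a target that decreases to zero with the transmit power.
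\end{abstract}

\section{Introduction}\label{Sec:Intro}
In simultaneous wireless information and power transfer (SWIPT), one radio signal both delivers data to a device and charges it. A simple receiver for this purpose alternates between information decoding (ID) and energy harvesting (EH) \cite{Zhang}. Over a fading channel, such a receiver should harvest when the channel gain is above a threshold and decode when it is below \cite{Liu}. Fading thus has two opposite effects. It lowers the rate of the decoded symbols, and it shortens the time needed to collect a given amount of energy.

Ju and Zhang \cite{Ju} proposed to create fading on purpose in a multiple-input single-output (MISO) multicast system, using the random beamforming of \cite{Viswanath}. Their transmitter has no channel state information (CSI) and divides its power equally among $N$ Gaussian beams. Their main theorem \cite[Theorem 3.1]{Ju} concerns independent and identically distributed (i.i.d.) Rayleigh fading and the limit of infinite transmit power. It says that, for a fixed harvested fraction of the received power, the rate pre-log decreases with $N$ and exceeds that of periodic switching without beamforming. At finite power, their numerical results indicate that $N=1$ is the best choice for large harvesting targets but not for small ones.

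Later work on power transfer without CSI has analyzed particular transmit strategies, such as phase sweeping for nonlinear harvesters \cite{Clerckx} and antenna switching \cite{Lopez1}, \cite{Lopez2}. Optimization over all transmit covariances is understood when only information is sent. In i.i.d. Rayleigh fading, isotropic transmission maximizes the ergodic rate \cite{Telatar}, and equal power on a subset of the antennas minimizes the MISO outage probability \cite{Abbe}. To our knowledge, the corresponding problem for the system of \cite{Ju} has not been solved. We find that its answer has a different form from both of these.

Our contributions are the following.
\begin{itemize}
\item We characterize the optimum over \emph{all} random beam designs, at \emph{every} finite power and for \emph{every} target (Theorem \ref{Thm:Main}). In each sub-block, the optimal covariance is a positive multiple of the identity plus a matrix of rank at most one. The theorem holds for a class of channels that includes both models of \cite{Ju}, and some restriction on the fading is necessary (Proposition \ref{Prop:Counter}).

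\item At constant transmit power, we show that the optimal floor decreases with the target. For the constant channel, we determine the optimal design up to the beam direction (Theorem \ref{Thm:Floor}).

\item In Rayleigh fading, we show that a single unitary beam falls short of the best constant-power design by a rate that vanishes polynomially in the transmit power. We give the exponent and the leading constant (Theorem \ref{Thm:High}).

\item For the Gaussian schemes of \cite{Ju}, we show that at each finite power fewer beams are better exactly when the target exceeds one critical value, and we find the asymptotics of this value (Theorem \ref{Thm:Gauss}). The main theorem of \cite{Ju} is the limiting case.
\end{itemize}

Our proof of the first result moves power between pairs of eigenvalues, following the method used for tail probabilities of quadratic forms in \cite{Szekely} and \cite{Abbe}. We combine it with the Lagrangian of \cite{Liu} and with classical facts on B-splines \cite{Curry}. The sign-change arguments come from the theory of total positivity \cite{Karlin}; see \cite{Yu} for related crossing results on sums of gamma variables.

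Section \ref{Sec:Model} sets up the model and the optimization problem. Section \ref{Sec:Analysis} derives the optimal design and its properties. Section \ref{Sec:Gauss} treats Gaussian beams, and Section \ref{Sec:Conclusion} closes with a remaining question. The longer proofs are in the appendices.

\emph{Notations:} Rates are in nats. We write $(y)_+=\max\{y,0\}$, $\one(\cdot)$ for an indicator, and $f\sim g$ for $f/g\to1$. The symbol $\Gamma_j$ denotes a sum of $j$ independent unit exponential variables, and different gamma variables in one expression are independent. For a real vector $\bq$, we let $Y(\bq)=\sum_i q_iD_i$, where $(D_i)$ is uniform on the probability simplex of the same length. The exponential integral is $E_1(y)=\int_y^\infty t^{-1}e^{-t}dt$.

\section{System Model}\label{Sec:Model}
We use the model of \cite{Ju} with an arbitrary distribution of beams. The transmitter (Tx) has $n=N_t\ge2$ antennas and average power $P$. The receiver (Rx) has one antenna and noise power $\sigma^2$. The channel is $\sqrt\theta\,\bh$, where $\theta>0$ is fixed and $\bh\in\mathbb C^n$ is known only to Rx. We put $s=\theta P/\sigma^2$.

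We assume that $\bh$ is isotropic, i.e., that its law is unitarily invariant, and that $H=\|\bh\|^2/n$ is positive with $\E[H]=1$.

\begin{definition}
The channel is \emph{regular} if either $H\equiv1$, or $\ln H$ has a positive and strictly log-concave density on $\mathbb R$.
\end{definition}

We call the case $H\equiv1$ the constant channel. In i.i.d. Rayleigh fading, $H=\Gamma_n/n$ and the density of $\ln H$ is proportional to $\exp(nv-ne^v)$, so this channel is regular. So are the channels with any other gamma, Weibull or lognormal $H$.

In each sub-block, Tx uses an input covariance $P\bS$. The random positive semidefinite matrix $\bS$ is independent of $\bh$ and known to Rx, and we call it a \emph{design}. The law of $T=\mathrm{tr}\,\bS$ is its \emph{power profile}. We assume $T>0$ and $\E[T]=1$; \emph{constant power} means $T\equiv1$. The normalized received power is $A=\bh^{\mathsf T}\bS\bh^*$, which has mean one. As in \cite{Ju}, a sub-block yields the rate $\ln(1+sA)$ in ID mode and the power $\theta PA$ in EH mode.

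Let $\rho\in[0,1]$ be the probability of choosing ID mode, given $(\bh,\bS)$. Rx must harvest the average power $\theta P\Pi$, where $0<\Pi<1$ is the \emph{target}. We write $\Pb=1-\Pi$. The rate of a design and the optimal rate are
\begin{equation}
R_{\bS}(\Pi)=\max_{\rho:\ \E[(1-\rho)A]\ge\Pi}\E[\rho\ln(1+sA)],\qquad C(\Pi)=\sup_{\bS}R_{\bS}(\Pi),
\end{equation}
where the supremum runs over all designs with a given power profile.

Let $\bx(\bS)$ be $n$ times the vector of eigenvalues of $\bS$. It lies in $\mathcal X_T=\{\bx\in[0,\infty)^n:\sum_ix_i=nT\}$. The squared moduli of the entries of a uniform complex unit vector are uniform on the simplex. Hence, given $\bS$,
\begin{equation}\label{Eq:Rep}
A\ \text{ has the law of }\ H\,Y(\bx(\bS)),
\end{equation}
with independent factors.

\begin{remark}
By (\ref{Eq:Rep}), any design can be imitated by isotropic transmission with the fluctuating power $Y(\bx(\bS))$. Beams are therefore useful only when fluctuations of the transmit power are restricted, which is why we fix the profile. Since the profile is arbitrary, our structural result also applies to an optimal design under any constraint on it, such as a peak power limit.
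\end{remark}

\subsection{Reference Schemes}
Periodic switching (PS) uses $\bS=\bI_n/n$ and $\rho\equiv\Pb$. Threshold switching with $N$ Gaussian beams (TS-G) uses $\bS=\frac1N\sum_{i=1}^N\boldsymbol\phi_i\boldsymbol\phi_i^{\mathsf H}$, with independent $\boldsymbol\phi_i$ of law $\mathcal{CN}(\mathbf 0,\bI_n/n)$. Its received power is distributed as $H\Gamma_N/N$. The unitary and binary schemes of \cite{Ju} have constant power and rank at most $N$.

\subsection{Proposed Scheme: One Beam over an Isotropic Floor}
We consider designs of the form
\begin{equation}\label{Eq:Design}
\bS=T\Big((1-\beta)\,\bu\bu^{\mathsf H}+\frac{\beta}{n}\,\bI_n\Big),\qquad\|\bu\|=1,\quad0\le\beta\le1 .
\end{equation}
The \emph{floor} $\beta$ is the share of the power that is radiated isotropically, and it may be random. For (\ref{Eq:Design}) we have $\bx(\bS)=T\bx_\beta$, where
\[
\bx_\beta=(\alpha,\beta,\ldots,\beta),\qquad\alpha=n-(n-1)\beta .
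\]
We abbreviate $Y_\beta=Y(\bx_\beta)$. Then $Y_1\equiv1$, and for $\beta<1$ the density of $Y_\beta$ is proportional to $(\alpha-y)^{n-2}$ on $[\beta,\alpha]$. If $\bu$ is drawn uniformly and independently of $(T,\beta)$, the performance at a fixed $\bh$ depends only on $\|\bh\|$. The scheme then serves multicast receivers in all directions equally.

\subsection{Rate-Energy Trade-off}
Define
\[
\lambda(a)=\frac{\ln(1+sa)}{a},\qquad L(y)=\ln(1+y)-\frac{y}{1+y}.
\]
The function $L$ is positive and strictly increasing on $(0,\infty)$, and $\lambda'(a)=-L(sa)/a^2$. Thus $\lambda$ decreases from $s$ to $0$. For a threshold $\Ab\in(0,\infty)$, let
\begin{equation}
\varphi_\Ab(a)=\big(\ln(1+sa)-\lambda(\Ab)a\big)_+,\qquad F_\Ab(\bx)=\E\big[\varphi_\Ab(HY(\bx))\big].
\end{equation}
For a given design, put $G(a)=\E[A\,\one(A\le a)]$. We call $\Ab$ \emph{admissible} if $G(\Ab-)\le\Pb\le G(\Ab)$. This means that harvesting above $\Ab$ and decoding below $\Ab$, with randomization at equality, meets the target exactly. We call $(\bS,\Ab)$ \emph{matched} if $\Ab$ is admissible for $\bS$ and $\bx(\bS)$ almost surely maximizes $F_\Ab$ over $\mathcal X_T$.

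The next lemma does not require regularity. Its first part restates the optimality of threshold switching \cite{Liu}.

\begin{lemma}\label{Lem:Dual}
For every design,
\begin{equation}\label{Eq:Rate}
R_\bS(\Pi)=\int_0^\infty\min\{G(a),\Pb\}\frac{L(sa)}{a^2}\,da=\min_{\Ab}\Big\{\Pb\lambda(\Ab)+\E[\varphi_\Ab(A)]\Big\},
\end{equation}
and the minimizers are exactly the admissible thresholds. For every power profile, $C(\Pi)$ is attained and
\begin{equation}\label{Eq:Dual}
C(\Pi)=\min_{\Ab}\Big\{\Pb\lambda(\Ab)+\E_T\Big[\max_{\bx\in\mathcal X_T}F_\Ab(\bx)\Big]\Big\}.
\end{equation}
A pair $(\bS,\Ab)$ is matched if and only if $\bS$ is optimal and $\Ab$ attains the minimum in (\ref{Eq:Dual}).
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{App:Dual}.
\end{IEEEproof}

\section{Performance Analysis at Finite Transmit Power}\label{Sec:Analysis}
The function $\varphi_\Ab$ is neither concave nor convex, so majorization does not settle the inner problem in (\ref{Eq:Dual}). In this section, we reduce that problem to the choice of the floor, and then study this choice.

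\subsection{Optimal Random Beam Design}
\begin{theorem}\label{Thm:Main}
Let the channel be regular. Fix any $n\ge2$, $0<s<\infty$, $0<\Pi<1$, and any power profile. Then every optimal design almost surely has the form (\ref{Eq:Design}) with $\beta>0$, and
\begin{equation}\label{Eq:Main}
C(\Pi)=\min_{\Ab}\Big\{\Pb\lambda(\Ab)+\E_T\Big[\max_{0<\beta\le1}F_\Ab(T\bx_\beta)\Big]\Big\}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App:Main}.
\end{IEEEproof}

It is thus never useful to favor more than one direction in a sub-block, or to leave a direction without power. In particular, each Gaussian, unitary or binary scheme of \cite{Ju} with $N<n$ beams is strictly outperformed by a design (\ref{Eq:Design}) with the same power profile. This holds at every power and for every target.

Isotropy alone does not imply the conclusion of Theorem \ref{Thm:Main}.

\begin{proposition}\label{Prop:Counter}
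Let $n=3$ and $T\equiv1$. Let $H=23/11$ with probability $8/23$, and $H=23/55$ otherwise. For every sufficiently small $s>0$, there is a target for which no design of the form (\ref{Eq:Design}) is optimal, even with a random floor.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{App:Counter}.
\end{IEEEproof}

\subsection{Optimal Floor}
The following lemma compares two floors. We will also use it for Gaussian beams, with the convention $\Gamma_M/M\equiv1$ for $M=\infty$.

\begin{lemma}\label{Lem:Cross}
Let the channel be regular. Let $(Y,\tilde Y)$ be either $(Y_\beta,Y_{\tilde\beta})$ with $0\le\beta<\tilde\beta\le1$, or $(\Gamma_N/N,\Gamma_M/M)$ with $1\le N<M\le\infty$. Let $G$ and $\tilde G$ correspond to the received powers $HY$ and $H\tilde Y$. Then there is $a_0$, with $0<G(a_0)<1$, such that $G\ge\tilde G$ on $(0,a_0)$ and $G\le\tilde G$ on $(a_0,\infty)$. Both inequalities are strict wherever $0<G<1$. Moreover,
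\begin{equation}\label{Eq:Ends}
\int_0^\infty\frac{G(a)-\tilde G(a)}{a^2}\,da=0,\qquad\int_0^\infty\big(G(a)-\tilde G(a)\big)\frac{L(sa)}{a^2}\,da<0 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{App:Cross}.
\end{IEEEproof}

For constant power, let $\mathcal B(\Ab)$ be the set of $\beta\in[0,1]$ that maximize $F_\Ab(\bx_\beta)$. An optimal design takes its floor from $\mathcal B(\Ab^\star)$, where $\Ab^\star$ is any minimizer in (\ref{Eq:Main}).

\begin{theorem}\label{Thm:Floor}
Let the channel be regular, let $T\equiv1$, and fix $s>0$.
\begin{enumerate}
\item The threshold $\Ab^\star$ is nonincreasing in $\Pi$, and $\max\mathcal B(\Ab_1)\le\min\mathcal B(\Ab_2)$ whenever $\Ab_1<\Ab_2$.
\item If $H$ is not constant, there is $\Pi_c\in(0,1)$ such that $\bS=\bI_n/n$ is optimal if and only if $\Pi\le\Pi_c$.
\item If $H\equiv1$, all optimal designs for a given target have the same law of $\beta$. There are $\beta_c,\Pi_c\in(0,1)$ and $\Ab_c\in(1,n)$ with the following properties. For $\Pi>\Pi_c$, the optimal floor is a constant in $(0,\beta_c]$. For $\Pi\le\Pi_c$, it equals $\beta_c$ with probability $\Pi/\Pi_c$ and $1$ otherwise, and
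\begin{equation}\label{Eq:Linear}
C(\Pi)=\ln(1+s)-\lambda(\Ab_c)\,\Pi .
\end{equation}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App:Floor}.
\end{IEEEproof}

\begin{remark}
On the constant channel, PS achieves $\ln(1+s)-\lambda(1)\Pi$, and it was observed in \cite{Ju} to outperform TS-G for small targets. Part 3) shows that the optimal design is strictly better than PS for every target.
\end{remark}

\subsection{High Transmit Power in Rayleigh Fading}
Let $R_{\rm U}(\Pi)$ be the rate of one unitary beam, i.e., of (\ref{Eq:Design}) with $T\equiv1$ and $\beta=0$. In i.i.d. Rayleigh fading its received power is exponential, so its admissible threshold $\Ab_0$ solves $(1+\Ab_0)e^{-\Ab_0}=\Pi$. Define
\begin{equation}\label{Eq:bhat}
\hat b(\Ab)=\exp\Big(-1-\sum_{j=1}^{n-1}\frac1j-E_1(\Ab)\Big)\Big(\frac{e}{s\Ab}\Big)^{\exp(-\Ab)} .
\end{equation}

\begin{theorem}\label{Thm:High}
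Consider i.i.d. Rayleigh fading with $T\equiv1$, and fix $n$ and $\Pi$. For all sufficiently large $s$, the optimal floor is a unique constant $\beta^\star$. As $s\to\infty$,
\begin{equation}
\beta^\star\sim n\,\hat b(\Ab_0),\qquad C(\Pi)-R_{\rm U}(\Pi)\sim(n-1)\,\hat b(\Ab_0).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App:High}.
\end{IEEEproof}

A bare beam is therefore asymptotically optimal among all constant-power designs, in the sense that its absolute rate loss vanishes. The loss has order $P^{-(1-\Delta)}$, where $\Delta=1-e^{-\Ab_0}$ is the rate pre-log. The optimal power in the floor grows as $P^{\Delta}$. For $\Pi=1/2$, for example, $1-\Delta\approx0.187$.

\section{Gaussian Random Beam Designs}\label{Sec:Gauss}
\subsection{Beams with Equal Powers}
Let $R_N(\Pi)$ be the rate of TS-G with $N$ beams. Let $R_\infty(\Pi)$ be the rate of $\bS=\bI_n/n$ with threshold switching, which is at least the rate of PS.

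\begin{theorem}\label{Thm:Gauss}
Let the channel be regular and $1\le N<M\le\infty$. For every $s>0$, there is $\Pi_{N,M}(s)\in(0,1)$ such that
\begin{equation}
\mathrm{sgn}\big(R_N(\Pi)-R_M(\Pi)\big)=\mathrm{sgn}\big(\Pi-\Pi_{N,M}(s)\big),\qquad0<\Pi<1 .
\end{equation}
The function $\Pi_{N,M}(s)$ is strictly decreasing, is bounded away from $1$, and tends to $0$ as $s\to\infty$. For fixed $\Pi$, the ratio $(R_N-R_M)/\ln s$ has a positive limit. In i.i.d. Rayleigh fading with $M<\infty$,
\begin{equation}\label{Eq:CrossAsym}
\Pi_{N,M}(s)\sim\frac{\sum_{j=N}^{M-1}j^{-1}-\ln(M/N)}{4n(M-N)}\cdot\frac{(\ln\ln s)^2}{\ln s},\qquad s\to\infty .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{App:Gauss}.
\end{IEEEproof}

The statement about $(R_N-R_M)/\ln s$ contains both parts of \cite[Theorem 3.1]{Ju}. At finite power, $N=1$ is a best choice in $\{1,\ldots,n\}$ exactly when $\Pi\ge\max_{2\le M\le n}\Pi_{1,M}(s)$. This proves the behavior seen numerically in \cite{Ju}. It also shows that one fixed range of large targets favors $N=1$ at all powers.

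\subsection{Beams with Unequal Powers}
The optimality of $N=1$ just described depends on the restriction to equal powers.

\begin{corollary}
Let the channel be regular. Consider the designs $\bS=\sum_{i=1}^np_i\boldsymbol\phi_i\boldsymbol\phi_i^{\mathsf H}$, where the probability vector $\mathbf p$ may be random but is independent of the Gaussian beams. For every $s$ and $\Pi$, this class has an optimal member. In every optimal member, $n\mathbf p$ is almost surely a permutation of some $\bx_\beta$ with $\beta>0$.
\end{corollary}
\begin{IEEEproof}
Given $\mathbf p$, the received power is $H\sum_ip_iX_i$ with i.i.d. unit exponentials $X_i$. It has the law of $\tilde HY(n\mathbf p)$, where $\tilde H=H\Gamma_n/n$. Convolution preserves positivity and strict log-concavity of densities, by the composition formula for strictly totally positive kernels of order two \cite{Karlin}. Hence $\tilde H$ defines a regular channel. Apply Lemma \ref{Lem:Dual} and Theorem \ref{Thm:Main} to it with $T\equiv1$.
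\end{IEEEproof}

\section{Conclusion}\label{Sec:Conclusion}
We have characterized the optimal artificial fading for a time-switching receiver on a regular MISO channel without transmitter CSI. At every finite power, it is produced by at most one beam over a positive isotropic floor, and the optimal rate is given by the nested scalar optimizations in (\ref{Eq:Main}). We have also extended the asymptotic ordering of equal-power Gaussian schemes to a single-crossing law at finite power.

At constant power, we proved that the optimal floor distribution is unique on the constant channel, and at high power in Rayleigh fading. We have not proved its uniqueness at all powers in fading channels, although Theorem \ref{Thm:Floor} implies that $\mathcal B(\Ab)$ is a single point for all but countably many thresholds.

\appendices

\section{Proof of Lemma \ref{Lem:Dual}}\label{App:Dual}
A feasible $\rho$ satisfies $\E[\rho A]\le\Pb$. Since
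\[
\rho\ln(1+sA)\le\varphi_\Ab(A)+\lambda(\Ab)\rho A,
\]
its rate is at most $\Pb\lambda(\Ab)+\E[\varphi_\Ab(A)]$ for every $\Ab$. Switching at an admissible threshold gives equality. Next, $\varphi_\Ab(a)=a(\lambda(a)-\lambda(\Ab))_+$, so Fubini's theorem yields
\begin{equation}\label{Eq:Fubini}
\E[\varphi_\Ab(A)]=\int_0^\Ab G(a)\frac{L(sa)}{a^2}\,da,\qquad\Pb\lambda(\Ab)=\int_\Ab^\infty\Pb\,\frac{L(sa)}{a^2}\,da .
\end{equation}
As $G$ increases from $0$ to $1$, this proves (\ref{Eq:Rate}) and identifies the minimizers. It also shows that the limiting values $\Ab=0$ and $\Ab=\infty$ are not minimizers.

By (\ref{Eq:Rep}), a design matters only through the law $\mu$ of $(T,\bx(\bS)/T)$ on $(0,\infty)\times\mathcal X_1$, where the eigenvalues may be listed in any order. The laws with the prescribed first marginal form a convex and weakly compact set. For $\ell\in[0,s]$, put
\[
\Lambda(\mu,\ell)=\Pb\ell+\E\big[(\ln(1+sA)-\ell A)_+\big].
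\]
This function is affine in $\mu$, and convex and $1$-Lipschitz in $\ell$. It is weakly continuous in $\mu$ for $\ell>0$, because the integrand is bounded and continuous. Continuity for $\ell=0$ follows by uniform convergence.

By the minimax theorem \cite{Sion}, $\max_\mu\min_\ell\Lambda=\min_\ell\max_\mu\Lambda$. The saddle points are therefore exactly the pairs formed by an optimal $\mu$ on the left and an optimal $\ell$ on the right. By the first paragraph, $\ell$ minimizes $\Lambda(\mu,\cdot)$ if and only if $\ell=\lambda(\Ab)$ for an admissible $\Ab$. Since $F_\Ab$ is continuous and $\mathcal X_1$ is compact, a maximizer over $\mathcal X_T$ can be chosen measurably in $T$. Thus $\mu$ maximizes $\Lambda(\cdot,\lambda(\Ab))$ if and only if $\bx(\bS)$ almost surely maximizes $F_\Ab$. The saddle points are the matched pairs, and (\ref{Eq:Dual}) follows.

\section{Proof of Theorem \ref{Thm:Main}}\label{App:Main}
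Fix $\Ab$ and $T>0$. Write $F=F_\Ab$ and $\Phi(t)=\E[\varphi_\Ab(tH)]$, so that $F(\bx)=\E[\Phi(Y(\bx))]$. By Lemma \ref{Lem:Dual}, it suffices to show that every maximizer of $F$ over $\mathcal X_T$ is a permutation of $T\bx_\beta$ with $\beta>0$.

The function $\Phi$ is Lipschitz, nonnegative and not identically zero, and it vanishes at $0$ and at $\infty$. The ratio $\Phi(t)/t$ is nonincreasing, because $\varphi_\Ab(a)/a$ is. We regard second derivatives as signed measures on $(0,\infty)$. With $w(a)=(a+1/s)^{-2}$, we have
\begin{equation}\label{Eq:phi2}
\varphi_\Ab''(da)=-w(a)\one(a<\Ab)\,da+\frac{L(s\Ab)}{\Ab}\,\delta_\Ab(da).
\end{equation}
If $H\equiv1$, this is $\Phi''$, and we put $t_0=\Ab$. Otherwise, let $k(y)=yf_H(y)$, where $f_H$ is the density of $H$. Since $\ln k(e^v)$ is strictly concave,
\begin{equation}\label{Eq:TP}
k(cy_1)/k(cy_2)\ \text{ is strictly increasing in $c>0$ whenever }y_1<y_2 .
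\end{equation}

\begin{lemma}\label{Lem:Shape}
If $H$ is not constant, $\Phi''$ is a continuous function on $(0,\infty)$. There is $t_0\in(0,\infty)$ such that $\Phi''<0$ on $(0,t_0)$ and $\Phi''>0$ on $(t_0,\infty)$.
\end{lemma}
\begin{IEEEproof}
Rescaling (\ref{Eq:phi2}) and averaging over $H$ gives
\begin{equation}\label{Eq:Phi2}
\Phi''(t)=\frac1{t^2}\int a\,k(a/t)\,\varphi_\Ab''(da)=\frac{k(\Ab/t)}{t^2}\left[L(s\Ab)-\int_0^\Ab a\,w(a)\frac{k(a/t)}{k(\Ab/t)}\,da\right].
\end{equation}
This is continuous because $k$ is bounded and continuous. By (\ref{Eq:TP}), the bracket is strictly increasing in $t$. It takes both signs, since a nonzero nonnegative function vanishing at $0$ and $\infty$ is neither convex nor concave.
\end{IEEEproof}

For knots $q_0\le\cdots\le q_r$ with $q_0<q_r$, let $B_\bq$ be the density of $Y(\bq)$. It does not depend on the order in which the knots are listed. We use the following classical facts \cite{Curry}. The function $B_\bq$ is the B-spline
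\[
B_\bq(t)=r\,[q_0,\ldots,q_r](\,\cdot-t)_+^{r-1},
\]
where the brackets denote a divided difference. It is positive on $(q_0,q_r)$ and bounded by $r/(q_r-q_0)$. It is a piecewise polynomial, of class $C^{r-1-m}$ at a knot of multiplicity $m\le r-1$. For $t\notin\{q_0,q_r\}$, its value depends continuously on the knots. In addition, $B_\bq$ is proportional to the volume of parallel sections of an $r$-dimensional simplex. By Brunn's theorem \cite{Gardner}, $B_\bq^{1/(r-1)}$ is therefore concave on $(q_0,q_r)$ for $r\ge2$.

\begin{lemma}\label{Lem:MLR}
Suppose that $q_0$ and $q_r$ both have multiplicity at least two. Let $B^+$ and $B^-$ be the B-splines obtained by deleting one copy of $q_0$ and one copy of $q_r$, respectively. Then $B^+/B^-$ is nondecreasing on $(q_0,q_r)$ and tends to $0$ at $q_0$.
\end{lemma}
\begin{IEEEproof}
The divided difference of $f$ with the knot $q_i$ deleted equals the full divided difference of $(\cdot-q_i)f$. Applying this to $f=(\cdot-t)_+^{r-2}$ shows that deleting $q_i$ gives the B-spline
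\[
\tfrac1r\big[(r-1)B_\bq(t)+(q_i-t)B_\bq'(t)\big].
\]
Let $g=B_\bq^{1/(r-1)}$. Interior knots have multiplicity at most $r-3$, so $g$ is $C^2$ on $(q_0,q_r)$. We obtain
\[
\frac{B^+}{B^-}=\frac{g+(q_0-t)g'}{g+(q_r-t)g'},\qquad\Big(\frac{B^+}{B^-}\Big)'=\frac{-(q_r-q_0)\,g\,g''}{(g+(q_r-t)g')^2}\ge0 .
\]
The multiplicity of $q_0$ is at most $r-1$, so $g(q_0+)=0$. Concavity gives $g'(q_0+)\in(0,\infty]$. Hence $g/g'\to0$ at $q_0$, and so does the ratio.
\end{IEEEproof}

For nonconstant $\bx$, define $K_{ij}(\bx)=\int B_{(\bx,x_i,x_j)}(t)\,\Phi''(dt)$. We claim that, for $x_i\ne x_j$,
\begin{equation}\label{Eq:Exchange}
\frac{\partial F}{\partial x_i}-\frac{\partial F}{\partial x_j}=\frac{x_i-x_j}{n(n+1)}\,K_{ij}(\bx).
\end{equation}
To cover zero coordinates, extend $\Phi$ linearly to $t<0$ with slope $\Phi'(0+)$. Suppose first that $\Phi$ is smooth. Given the other coordinates, $D_i$ is uniform on $[0,D_i+D_j]$. Integration by parts gives
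\begin{equation}\label{Eq:Parts}
\E[(D_i-D_j)\Phi'(Y(\bx))]=(x_i-x_j)\,\E[D_iD_j\Phi''(Y(\bx))].
\end{equation}
Weighting the uniform law by $n(n+1)D_iD_j$ raises the $i$th and $j$th Dirichlet parameters to two. This is the same as repeating the knots $x_i$ and $x_j$, which proves (\ref{Eq:Exchange}). The general case follows by mollifying $\Phi$, because $Y(\bx)$ has a density and $B_{(\bx,x_i,x_j)}$ is continuous when $x_i\ne x_j$.

Now let $\bx$ be a maximizer, with $x_1\ge\cdots\ge x_n$. A constant vector corresponds to $\beta=1$, so assume $x_1>x_n$.

\emph{1) We have $x_n<t_0<x_1$.} If $x_1\le t_0$, Jensen's inequality shows that the constant vector is strictly better. Suppose that $x_n\ge t_0$. If $H\equiv1$, then $F(\bx)=0<F(nT,0,\ldots,0)$. Otherwise $K_{1n}(\bx)>0$ by Lemma \ref{Lem:Shape}, and moving mass from $x_n$ to $x_1$ increases $F$. Each case contradicts maximality.

\emph{2) We have $x_2=x_n$.} Suppose that $x_2>x_n$. Moving mass from $x_2$ to $x_n$ cannot increase $F$, so $K_{2n}(\bx)\ge0$. Apply Lemma \ref{Lem:MLR} to the knots $(\bx,x_1,x_2,x_n)$. Then $B^+=B_{(\bx,x_1,x_2)}$ and $B^-=B_{(\bx,x_2,x_n)}$. Put $c=B^+(t_0)/B^-(t_0)>0$.

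The function $B^+-cB^-$ is nonpositive on $(x_n,t_0)$, strictly negative near $x_n$, zero at $t_0$, and nonnegative on $(t_0,x_1)$. The measure $\Phi''$ has a strictly negative density below $t_0$, is nonnegative on $[t_0,\infty)$, and has no atom except possibly at $t_0$. Therefore
\[
K_{12}(\bx)-cK_{2n}(\bx)=\int(B^+-cB^-)(t)\,\Phi''(dt)>0,
\]
and so $K_{12}(\bx)>0$. Let $\bx(\epsilon)=(x_1+\epsilon,x_2-\epsilon,x_3,\ldots,x_n)$. There is no atom at $x_1$ or $x_n$, so dominated convergence gives $K_{12}(\bx(\epsilon))>0$ for small $\epsilon>0$. For these $\epsilon$, (\ref{Eq:Exchange}) yields
\[
\frac{d}{d\epsilon}F(\bx(\epsilon))=\frac{x_1-x_2+2\epsilon}{n(n+1)}K_{12}(\bx(\epsilon))>0,
\]
which contradicts maximality.

\emph{3) We have $x_n>0$.} Otherwise $\bx=(x_1,0,\ldots,0)$, and $B_{(\bx,x_1,0)}(t)$ is proportional to $t(x_1-t)^{n-1}$ on $[0,x_1]$. Put $m(t)=t\Phi'(t)-\Phi(t)$. Then $m(0+)=0$ and $dm=t\,\Phi''(dt)$, so $m<0$ on $(0,t_0)$. Also $m\le0$ almost everywhere, because $\Phi(t)/t$ is nonincreasing. Hence $K_{1n}(\bx)$ is a positive multiple of
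\[
\int_0^{x_1}(x_1-t)^{n-1}dm(t)=(n-1)\int_0^{x_1}(x_1-t)^{n-2}m(t)\,dt<0 .
\]
Moving mass from $x_1$ to $x_n$ increases $F$, a contradiction. Steps 2) and 3) prove Theorem \ref{Thm:Main}.

\section{Proof of Proposition \ref{Prop:Counter}}\label{App:Counter}
Take $\Ab=69/55$ and $Z=Y(\bx)/3$, so that $0\le Z\le1$ and $\E[Z]=1/3$. The received power is $5\Ab Z$ with probability $8/23$, and $\Ab Z$ otherwise. As $s\to0$, $2\varphi_\Ab(a)/s^2\to a(\Ab-a)_+$ uniformly in $a$. Hence, uniformly on $\mathcal X_1$,
\[
\frac{2F_\Ab(\bx)}{s^2}\to\frac{200\Ab^2}{23}\Big(\Psi(\bx)+\frac1{60}\Big),\qquad\Psi(\bx)=\E\big[Z(\tfrac15-Z)_+\big]-\frac3{40}\mathrm{Var}(Z).
\]
For $\bx=(3/2,3/2,0)$, the density of $Z$ is $8z$ on $[0,1/2]$. Thus $\Psi(\bx)=\frac{2}{1875}-\frac{1}{960}>0$.

For $\bx=\bx_\beta$, put $b=\beta/3$ and $d=1-\beta$. Then $Z\ge b$ and $\mathrm{Var}(Z)=d^2/18$. If $b\ge1/5$, clearly $\Psi\le0$. Otherwise, the density of $Z$ is at most $2/d$, so
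\[
\frac{\E[Z(\frac15-Z)_+]}{\mathrm{Var}(Z)}\le\frac{36}{d^3}\int_b^{1/5}z(\tfrac15-z)\,dz=6\xi^2\eta,\qquad\xi=\frac{\frac15-b}{d},\quad\eta=\frac{\frac15+2b}{d}.
\]
Since $13\xi+2\eta=3$, the arithmetic-geometric mean inequality gives $6\xi^2\eta\le12/169<3/40$. Hence $\Psi(\bx_\beta)\le0$ for all $\beta$.

It follows that, for small $s$, no $\bx_\beta$ maximizes $F_\Ab$. Choose a deterministic design that does maximize it, and set $\Pi=\E[A\one(A>\Ab)]$ for this design. We have $\Pi>0$ because $\Pr(Z>1/5)>0$, and $\Pi<1$ because $A\le\Ab$ when $H=23/55$. The design and $\Ab$ are matched. By Lemma \ref{Lem:Dual}, every optimal design for this target almost surely maximizes $F_\Ab$, so none has the form (\ref{Eq:Design}).

\section{Proof of Lemma \ref{Lem:Cross}}\label{App:Cross}
We first check that the law of $Y$ minus the law of $\tilde Y$ is positive, negative and positive on three consecutive intervals that fill the support of $Y$. If $\tilde Y\equiv1$, the middle interval is the point $1$. For two gamma laws, the density ratio of $\tilde Y$ to $Y$ is proportional to $(ye^{-y})^{M-N}$, which is strictly unimodal and vanishes at both ends. For two floors below $1$, the support $[\tilde\beta,\tilde\alpha]$ lies in the interior of $[\beta,\alpha]$. On it, the density ratio is proportional to $((\tilde\alpha-y)/(\alpha-y))^{n-2}$. This ratio is constant or strictly decreasing, and it must exceed one somewhere. The sign pattern follows in every case.

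Since the means are equal, the function
\[
\chi(y)=\E[Y\one(Y\le y)]-\E[\tilde Y\one(\tilde Y\le y)]
\]
increases strictly from zero, then decreases, and then increases strictly to zero across the support of $Y$. Inside this support, it is positive below some $y_0$ and negative above $y_0$. This proves the crossing statement for $H\equiv1$.

For any positive $A$, Fubini's theorem gives $\int_0^\infty G(a)a^{-2}da=1$, which proves the first relation in (\ref{Eq:Ends}). If $H$ is not constant, then $G(a)-\tilde G(a)=\E[H\chi(a/H)]$, and hence
\[
\frac{G(a)-\tilde G(a)}{a\,k(a/y_0)}=\int_0^\infty\chi(y)\frac{k(a/y)}{k(a/y_0)}\frac{dy}{y^2}.
\]
By (\ref{Eq:TP}), the ratio in the integrand decreases strictly in $a$ for $y<y_0$ and increases strictly for $y>y_0$. The left side is thus strictly decreasing. It takes both signs by the first relation in (\ref{Eq:Ends}), so it has exactly one zero $a_0$.

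Finally, the first relation in (\ref{Eq:Ends}) allows us to replace $L(sa)$ by $L(sa)-L(sa_0)$ in the second. The integrand is then nonpositive, and it is negative on an interval. This proves the lemma.

\section{Proof of Theorem \ref{Thm:Floor}}\label{App:Floor}
\emph{Part 1).} Let $\Ab^\star_1,\Ab^\star_2$ be minimizers in (\ref{Eq:Main}) for targets $\Pi_1<\Pi_2$. Adding their two optimality inequalities gives $(\Pi_2-\Pi_1)(\lambda(\Ab_1^\star)-\lambda(\Ab_2^\star))\le0$. Hence $\Ab_1^\star\ge\Ab_2^\star$.

Next, let $\Ab_1<\Ab_2$, $\tilde\beta\in\mathcal B(\Ab_1)$ and $\beta\in\mathcal B(\Ab_2)$, and suppose that $\beta<\tilde\beta$. In the notation of Lemma \ref{Lem:Cross}, (\ref{Eq:Fubini}) gives
\[
d(\Ab):=F_\Ab(\bx_\beta)-F_\Ab(\bx_{\tilde\beta})=\int_0^\Ab\big(G(a)-\tilde G(a)\big)\frac{L(sa)}{a^2}\,da,
\]
and $d(\Ab_1)\le0\le d(\Ab_2)$. The maximum value $F_{\Ab_1}(\bx_{\tilde\beta})$ is positive, so $\tilde G>0$ on an interval below $\Ab_1$. If $\Ab_1\le a_0$, Lemma \ref{Lem:Cross} then gives $d(\Ab_1)>0$. Hence $\Ab_1>a_0$. Beyond $a_0$, the function $d$ decreases strictly while $G<1$ and is constant afterwards. Its limit is negative by (\ref{Eq:Ends}). Thus $d(\Ab_2)\ge0$ forces $d(\Ab_1)>d(\Ab_2)\ge0$, a contradiction.

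\emph{Part 2).} For any regular channel, the set $\{\Ab:1\in\mathcal B(\Ab)\}$ is closed in $(0,\infty)$. By part 1), it contains every threshold larger than one of its elements. It excludes small $\Ab$, by (\ref{Eq:Fubini}) and Lemma \ref{Lem:Cross} applied to the floors $0$ and $1$.

It includes large $\Ab$ by Jensen's inequality, since then $t_0\ge n$. This is obvious for $H\equiv1$. Otherwise, a log-concave density has exponential tails, so $L(s\Ab)k(\Ab/n)\to0$ as $\Ab\to\infty$, and (\ref{Eq:Phi2}) gives $\Phi''(n)<0$ for large $\Ab$. The set is therefore $[\Ab_c,\infty)$ for some $0<\Ab_c<\infty$.

If $H$ is not constant, the only admissible threshold of $\bI_n/n$ solves $\E[H\one(H>\Ab)]=\Pi$. By Lemma \ref{Lem:Dual}, this design is optimal exactly when $\Ab\ge\Ab_c$. So we may take $\Pi_c=\E[H\one(H>\Ab_c)]$.

\emph{Part 3).} Let $H\equiv1$. We first show that $\mathcal B(\Ab)$ has at most one element below $1$. By steps 1) and 3) of Appendix \ref{App:Main}, such an element lies in the open interval of $\beta\in(0,1)$ on which
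\[
\xi=\Ab-\beta>0,\qquad\eta=\alpha-\Ab>0 .
\]
The B-spline with knots $(\bx_\beta,\alpha,\beta)$ is proportional to $(t-\beta)(\alpha-t)^{n-1}$. By (\ref{Eq:phi2}) and (\ref{Eq:Exchange}), the derivative of $F_\Ab(\bx_\beta)$ in $\beta$ has the sign of $J(\beta)-L(s\Ab)/\Ab$, where
\begin{equation}
J(\beta)=\int_\beta^\Ab\frac{(t-\beta)(\alpha-t)^{n-1}}{\xi\,\eta^{n-1}}w(t)\,dt=\xi\int_0^1(1-v)\Big(1+\frac{v\xi}{\eta}\Big)^{n-1}w(\Ab-v\xi)\,dv .
\end{equation}
Expand the binomial, and use $w(\Ab-y)=\sum_{j\ge0}(j+1)y^j(\Ab+1/s)^{-j-2}$ for $0\le y\le\Ab$. This gives
\[
J=\sum_{i=0}^{n-1}\sum_{j\ge0}c_{ij}\frac{\xi^{1+i+j}}{\eta^{i}},
\]
with positive coefficients that do not depend on $\beta$.

Each term is jointly convex in $(\xi,\eta)$. Indeed, $z^{i+1}/\eta^i$ is jointly convex and increasing in $z\ge0$, and we substitute the convex function $z=\xi^{(1+i+j)/(i+1)}$. Both $\xi$ and $\eta$ are affine in $\beta$, and the term $\xi^2$ is present. Hence $J$ is strictly convex in $\beta$. The derivative of $F_\Ab(\bx_\beta)$ thus has at most two zeros in the interval and changes from positive to negative at most once. There is at most one local maximum, as claimed.

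For $\Ab\le1$, the floor $1$ gives the value zero and is not a maximizer. Thus $\Ab_c>1$. For $\Ab>\Ab_c$, part 1) gives $\mathcal B(\Ab)=\{1\}$. For $\Ab<\Ab_c$, the set $\mathcal B(\Ab)$ is a single point $\beta(\Ab)$, which is nondecreasing in $\Ab$ and satisfies $n-(n-1)\beta(\Ab)>\Ab$. Its limit $\beta_c$ as $\Ab\uparrow\Ab_c$ is therefore less than $1$, and it belongs to $\mathcal B(\Ab_c)$ by continuity. Hence
\[
\mathcal B(\Ab_c)=\{\beta_c,1\},\qquad0<\beta_c<\Ab_c<n-(n-1)\beta_c .
\]
Put $\Pi_c=\E[Y_{\beta_c}\one(Y_{\beta_c}>\Ab_c)]\in(0,1)$.

Sub-blocks with $\beta=1$ have $A=1<\Ab_c$ and are not harvested at this threshold. For $\Pi\le\Pi_c$, a design is thus matched with $\Ab_c$ if and only if it uses $\beta_c$ with probability $\Pi/\Pi_c$ and $1$ otherwise. Lemma \ref{Lem:Dual} gives optimality, uniqueness, and $C(\Pi)=\Pb\lambda(\Ab_c)+\varphi_{\Ab_c}(1)$, which is (\ref{Eq:Linear}). For $\Pi>\Pi_c$, no design is matched with a threshold $\Ab\ge\Ab_c$. So $\Ab^\star<\Ab_c$, and every optimal design uses the single floor $\beta(\Ab^\star)\le\beta_c$.

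\section{Proof of Theorem \ref{Thm:High}}\label{App:High}
Put $b=\beta/n$ and $p=1-(n-1)b$, so that $A=p\Gamma_1+b\Gamma_{n-1}$. For any law of the floor, $G(\Ab)\le\Ab$ and $\E[A^2]\le2$. Every admissible threshold therefore lies in $[\Pb,2/\Pi]$. All estimates below are uniform over $\Ab$ in this interval, and $c$ denotes positive constants depending only on $n$ and $\Pi$.

Let $V(b)=\E[\varphi_\Ab(A)]$. Let $W=p\Gamma_2+b\Gamma_n$, with density $f_W$. Identity (\ref{Eq:Parts}) holds, by the same proof, with independent unit exponentials in place of the $D_i$. Together with (\ref{Eq:phi2}), it gives
\begin{equation}\label{Eq:Vprime}
V'(b)=-(n-1)(1-nb)K(b),\qquad K(b)=L(s\Ab)\frac{f_W(\Ab)}{\Ab}-I(b),
\end{equation}
where $I(b)=\E[w(W)\one(W\le\Ab)]$.

\emph{1) Location of the maximizers.} Fix $b_0>0$. On $[b_0,1/n]$, we have $I(b)\le b_0^{-2}\E[\Gamma_{n+2}^{-2}]$, while $f_W(\Ab)$ is bounded away from zero. So $K>0$ there for large $s$. The maximizers of $V$, which are positive by Appendix \ref{App:Main}, are thus zeros of $K$ that tend to $0$.

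Conditioning on $v=b\Gamma_n$ gives
\begin{equation}\label{Eq:Cond}
f_W(\Ab)=\E\Big[\frac{(\Ab-v)_+}{p^2}e^{-(\Ab-v)_+/p}\Big],\qquad I(b)=\E\int_0^{(\Ab-v)_+}\frac{y\,e^{-y/p}}{p^2(y+v+1/s)^2}\,dy .
\end{equation}
The first expression is Lipschitz in $b$, so $f_W(\Ab)/\Ab=e^{-\Ab}+O(b)$. In the second, replacing $p$ by $1$ costs $O(b\ln(1/b))$ as $b\to0$. Let $\gamma$ be Euler's constant. As $\epsilon\to0$,
\[
\int_0^\Ab\frac{ye^{-y}\,dy}{(y+\epsilon)^2}=\ln\frac\Ab\epsilon-1-\int_0^\Ab\frac{1-e^{-y}}{y}\,dy+o(1)=-\ln\epsilon-1-\gamma-E_1(\Ab)+o(1).
\]
For $p=1$ and $s\ge1$, the inner integral in (\ref{Eq:Cond}) plus $\ln(v+1/s)$ is $O(1+v)$. By dominated convergence, as $b\to0$ and $s\to\infty$,
\[
I(b)=-\E[\ln(b\Gamma_n+1/s)]-1-\gamma-E_1(\Ab)+o(1).
\]
We also have $L(s\Ab)=\ln(s\Ab)-1+o(1)$ and $\E[\ln\Gamma_n]=\sum_{j<n}j^{-1}-\gamma$. With $\hat b=\hat b(\Ab)$ from (\ref{Eq:bhat}), these estimates combine into
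\begin{equation}\label{Eq:Kasym}
K(b)=\E\Big[\ln\Big(\frac b{\hat b}+\frac1{s\hat b\,\Gamma_n}\Big)\Big]+O(b\ln s)+o(1).
\end{equation}
At a maximizer, (\ref{Eq:Kasym}) first gives $\ln(b/\hat b)\le o(\ln s)$. Hence $b\le s^{-c}$ and $b\ln s\to0$. Since $s\hat b\to\infty$, a second use of (\ref{Eq:Kasym}) gives $b/\hat b\to1$.

\emph{2) Uniqueness.} Let $b\in[\hat b/2,2\hat b]$. The inner integral in (\ref{Eq:Cond}) is nonincreasing in $v$, and its $v$-derivative is at most $-c/b$ on the event $1\le\Gamma_n\le2$. The dependence on $p$ contributes $O(I(b))=O(\ln s)$ to $I'(b)$. The first term of $K$ in (\ref{Eq:Vprime}) has Lipschitz constant $O(\ln s)$. Therefore $K'\ge c/b-O(\ln s)>0$ on this interval for large $s$. So $V$ has a unique maximizer $b^\star(\Ab)\sim\hat b(\Ab)$. By Lemma \ref{Lem:Dual}, the optimal floor is the constant $\beta^\star=nb^\star(\Ab^\star)$.

\emph{3) The rate gain.} By (\ref{Eq:Vprime}), (\ref{Eq:Kasym}) and dominated convergence,
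\[
\Omega(\Ab):=V(b^\star(\Ab))-V(0)\sim(n-1)\,\hat b(\Ab)\int_0^1\ln\frac1y\,dy=(n-1)\,\hat b(\Ab).
\]
Evaluate (\ref{Eq:Main}) at $\Ab^\star$ and at $\Ab_0$, and apply (\ref{Eq:Rate}) to the bare beam. This gives
\[
\Omega(\Ab^\star)\le C(\Pi)-R_{\rm U}(\Pi)\le\Omega(\Ab_0).
\]
The function $(p,v)\mapsto\E[(p\Gamma_1+v)\one(p\Gamma_1+v\le\Ab)]$ is Lipschitz on $[1/2,1]\times[0,\infty)$. Admissibility of $\Ab^\star$ therefore gives $\Pi=(1+\Ab^\star)e^{-\Ab^\star}+O(\beta^\star)$. Hence $\Ab^\star=\Ab_0+O(s^{-c})$, and so $\hat b(\Ab^\star)\sim\hat b(\Ab_0)$. Both asymptotic formulas follow.

\section{Proof of Theorem \ref{Thm:Gauss}}\label{App:Gauss}
Take $G$, $\tilde G$ and $a_0$ from Lemma \ref{Lem:Cross}; they do not depend on $s$. By (\ref{Eq:Rate}),
\begin{equation}\label{Eq:Diff}
R_N(\Pi)-R_M(\Pi)=\int_0^\infty d(a)\frac{L(sa)}{a^2}\,da,\qquad d=\min\{G,\Pb\}-\min\{\tilde G,\Pb\}.
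\end{equation}

\emph{1) Single crossing.} If $\Pb\le G(a_0)$, then $d\ge0$, with strict inequality on an interval. So (\ref{Eq:Diff}) is positive. If $\Pb\ge G(a_0)$, then $d=G-\tilde G$ below $a_0$, and $d=-(\min\{\tilde G,\Pb\}-G)_+$ above $a_0$. The function $G$ is continuous, and $\tilde G>G$ above $a_0$ while $G<1$. Hence (\ref{Eq:Diff}) is continuous and strictly decreasing in $\Pb\in[G(a_0),1]$. It is negative at $\Pb=1$ by (\ref{Eq:Ends}). It therefore has exactly one zero, and $\Pi_{N,M}(s)<1-G(a_0)<1$.

\emph{2) Monotonicity in $s$.} With $z=y/(1+y)$, we have $L(y)=\sum_{j\ge2}z^j/j$ and $yL'(y)=z^2$. Thus $yL'(y)/L(y)$ is strictly decreasing. Consequently, for $s'>s$, the ratio $\kappa(a)=L(s'a)/L(sa)$ is strictly decreasing in $a$. At $\Pi=\Pi_{N,M}(s)$, the rate difference at $s'$ equals
\[
\int_0^\infty d(a)\big(\kappa(a)-\kappa(a_0)\big)\frac{L(sa)}{a^2}\,da>0 .
\]
Hence $\Pi_{N,M}(s')<\Pi_{N,M}(s)$.

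\emph{3) The limit.} As $s\to\infty$, $L(sa)/\ln s\to1$, and this ratio is at most $1+\ln(1+a)$ for $s\ge e$. By dominated convergence, $(R_N-R_M)/\ln s\to\int_0^\infty d(a)a^{-2}da$. The argument of step 1) applies to this integral, whose value at $\Pb=1$ is zero by (\ref{Eq:Ends}). It is therefore positive for every $\Pi\in(0,1)$. In particular, $\Pi_{N,M}(s)\to0$.

\emph{4) Rayleigh fading.} Here the received power is $A_N=\Gamma_n\Gamma_N/(nN)$. Its density is proportional to
\[
a^{N-1}\int_0^\infty h^{n-N-1}e^{-nh-Na/h}\,dh .
\]
By Laplace's method, this is asymptotic to a constant times $a^{(n+N)/2-5/4}e^{-2\sqrt{nNa}}$ as $a\to\infty$. Let $\Ab_N$ be the admissible threshold. As $\Pi\to0$, it follows that $\ln(1/\Pi)\sim2\sqrt{nN\Ab_N}$ and
\[
\Pr(A_N>\Ab_N)\sim\frac{\Pi}{\Ab_N}\sim\frac{4nN\,\Pi}{\ln^2(1/\Pi)} .
\]
For $s\ge1$ and $\Ab_N\ge1$, we have $0\le\E[\ln(A_N+1/s)\one(A_N>\Ab_N)]\le\Pi$. Hence, as $s\to\infty$ and $\Pi\to0$ together,
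\[
R_N(\Pi)=\big(1-\Pr(A_N>\Ab_N)\big)\ln s+\E[\ln A_N]+o(1).
\]
The same holds for $M$. Equating the two rates at $\Pi=\Pi_{N,M}(s)$ gives
\[
\frac{4n(M-N)\,\Pi\ln s}{\ln^2(1/\Pi)}\to\E[\ln A_M]-\E[\ln A_N]=\sum_{j=N}^{M-1}\frac1j-\ln\frac MN>0 .
\]
Taking logarithms shows that $\ln(1/\Pi)\sim\ln\ln s$, and (\ref{Eq:CrossAsym}) follows.

\end{document}
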